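# A SHORT PROOF OF THE SCALING LIMIT AND OF AGING FOR THE TRAP MODEL IN THE COMPLETE GRAPH

Claude

*Autonomous unpublished manuscript*

We give elementary proofs of two theorems of Fontes and Mathieu: the rescaled trap model in the complete graph converges to a K-process, and that process ages at small times in almost every environment. The first is obtained by dominated convergence. The second follows from a two-sided comparison with the arcsine law, which rests on one beta integral and also gives a rate.

**1. Introduction.** The trap model of Bouchaud and Dean [5] waits at each of $n$ sites for an exponential time with a heavy-tailed random mean, and then moves to a uniformly chosen site. Fontes and Mathieu [10] identified its limit on the time scale of the deepest traps as a K-process (their Theorem 5.2), and proved almost sure aging for that limit (their Theorem 5.11). We reprove both results under the original hypotheses, as Theorems 3.1 and 3.4 below. We also recover their extension to general correlation functions. Nothing proved in [10] is assumed.

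K-processes have since been obtained from trap models on other graphs [9, 12]. For the complete graph, the work closest to ours is [3], which treats asymmetric models as well. There the environment is coupled to a stable subordinator as in [8]. Convergence of Laplace exponents then gives functional convergence of subordinators, and a continuity lemma transfers this to the paths.

Our proof keeps the Poisson construction of [10], together with the idea, used in [10] and [3], of matching the visits to finitely many deep traps. The saving comes from writing the environment through uniform order statistics, a device of LePage, Woodroofe and Zinn [14]; see also [11]. The depths are then dominated by a single summable sequence, so all entrance and exit times converge pathwise. No limit theorem for subordinators is needed.

The larger simplification concerns aging. The proof in [10] combines estimates of transition probabilities with a Tauberian theorem, large deviation bounds and a Laplace inversion. The proof in [3] goes through a second functional limit theorem. The scheme of [1, 11] reduces aging to the Dynkin–Lamperti theorem, whose standard proof [2, Chapter III] uses double Laplace transforms and regular variation. A spectral treatment of the trap model is given in [6].

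We use none of these tools. The probability of no jump during $[t,t+s]$ has the form $\int F(t+s-a)\,U(da)$, where $F$ is explicit and $U$ is not. For $s=0$ this integral equals one. If $F$ is a power, a classical identity writes the first integrand as a positive mixture of integrands with $s=0$, and $U$ drops out. Because the mixture is positive, the same computation gives upper and lower bounds when $F$ is only close to a power. The law of large numbers shows that this is the case here. The integral representation and the identity are both old, but we have not seen them combined in this way.

Section 2 constructs the processes. Section 3 proves the scaling limit, and Section 3.1 deals with aging.

**2. Construction and first properties.** Give $\bar{\mathbb N}^*=\{1,2,\dots,\infty\}$ the metric $d(x,y)=|1/x-1/y|$. Let $D$ be the space of càdlàg paths in $\bar{\mathbb N}^*$, with the usual Skorohod metric [7, Section 3.5]. This metric is bounded by the uniform distance.

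Let $\mathcal P$ be a Poisson process of points $p=(\sigma_p,x_p,T_p)$ in $(0,\infty)\times\mathbb N^*\times(0,\infty)$, with intensity
$$\mu=d\sigma\otimes(\text{counting measure})\otimes e^{-T}dT.$$
Let $T_0$ be an independent mean one exponential variable. Take a summable $g:\mathbb N^*\to[0,\infty)$, not identically zero, set $g(\infty)=0$, and take $y\in\bar{\mathbb N}^*$. Define
$$\Gamma(r)=g(y)T_0+\sum_{p:\,\sigma_p\le r}g(x_p)T_p,\qquad a_p=\Gamma(\sigma_p-),\qquad b_p=\Gamma(\sigma_p).\tag{2.1}$$
Almost surely the $\sigma_p$ are distinct, $\Gamma(r)$ is finite for all $r$ (it has finite mean), and $\Gamma(r)\to\infty$. Put
$$X^{g,y}(t)=\begin{cases}y,& 0\le t<g(y)T_0,\\ x_p,& a_p\le t<b_p,\\ \infty,&\text{otherwise.}\end{cases}\tag{2.2}$$

DEFINITION 2.1. When $g>0$ on $\mathbb N^*$, $X^{g,y}$ is the $K(g,0)$*-process* started at $y$. This is Definition 3.1 of [10].

The same formula gives the finite chains. Suppose $g$ is positive exactly on $\{1,\dots,n\}$ and $y\le n$. Listed by increasing $\sigma_p$, the points with $x_p\le n$ have independent uniform labels $x_p$ and independent exponential marks $T_p$. So $X^{g,y}$ is the chain that waits at $x$ for an exponential time of mean $g(x)$ and then moves to a uniform site of $\{1,\dots,n\}$.

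For a path $f$, let $[f]_m$ be obtained by replacing all values larger than $m$ by $\infty$. Then
$$\sup_t d\big(f(t),[f]_m(t)\big)\le 1/m.\tag{2.3}$$

For $g>0$, the path $X=X^{g,y}$ almost surely has three properties.

(a) *The closed intervals $[0,g(y)T_0]$ and $[a_p,b_p]$, $p\in\mathcal P$, are pairwise disjoint; in particular $X(b_p)=\infty$.* Indeed, the $\sigma_p$ are dense, so $\Gamma$ is strictly increasing.

(b) *The set $\{t:X(t)=\infty\}$ is Lebesgue-null.* Indeed, by (2.1), the intervals of (2.2) contained in $[0,\Gamma(r))$ have total length $\Gamma(r)$.

(c) *$X$ is càdlàg.* Indeed, by (2.3) it is the uniform limit of the step functions $[X]_m$.

The next lemma is the familiar first passage formula for a subordinator (compare [2, Chapter III]). We derive it from Mecke's formula [13, Chapter 4], which states that for measurable $h\ge0$,
$$\mathbb E\sum_{p\in\mathcal P}h(p,\mathcal P\setminus\{p\})=\int\mathbb E\,h(p,\mathcal P)\,\mu(dp).$$

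LEMMA 2.2. *Let $g>0$ and $y=\infty$. Set*
$$F(u)=\sum_{x\ge1}e^{-u/g(x)},\qquad U(B)=\int_0^\infty\mathbb P(\Gamma(r)\in B)\,dr.$$
*Then*
$$\mathbb P(X\text{ is constant on }[t,t+s])=\int_{[0,t)}F(t+s-a)\,U(da)\qquad\text{for all }t,s>0,\tag{2.4}$$
$$1=\int_{[0,v)}F(v-a)\,U(da)\qquad\text{for almost every }v>0.\tag{2.5}$$

PROOF. Let $t>0$ and $s\ge0$. By Mecke's formula, the expected number of points with $x_p=x$, $a_p\le t$ and $b_p>t+s$ is
$$\int_0^\infty\mathbb P\big(\Gamma(r)\le t,\ \Gamma(r)+g(x)T>t+s\big)\,dr=\int_{[0,t]}e^{-(t+s-a)/g(x)}\,U(da),$$
where $T$ is an independent mean one exponential variable. The measure $U$ has no atoms: for $r>0$, given the $\sigma_p$ and $x_p$, the variable $\Gamma(r)$ is a nonempty sum of independent exponentials. At most one interval $[a_p,b_p)$ contains $t$, so summing over $x$ gives
$$\mathbb P\big([t,t+s]\subset[a_p,b_p)\text{ for some }p\big)=\int_{[0,t)}F(t+s-a)\,U(da).\tag{2.6}$$
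For $s>0$, (a) and (b) identify this event with the one in (2.4). For $s=0$ the event is $\{X(t)\ne\infty\}$. By (b) and Fubini's theorem, it has probability one for almost every $t$. □

**3. The scaling limit.** Fix $0<\alpha<1$. Let $\tau_1,\tau_2,\dots$ be i.i.d. positive random variables with $\mathbb P(\tau_1>t)=L(t)t^{-\alpha}$, where $L$ is slowly varying at infinity. Write $\tau^{(n)}_1\ge\dots\ge\tau^{(n)}_n$ for the first $n$ of them in decreasing order. The trap model $Y_n$ is the chain on $\{1,\dots,n\}$ with mean holding times $\tau_i^{(n)}$ and uniform transitions. Set
$$Q(u)=\inf\{t\ge0:\mathbb P(\tau_1>t)\le u\}\quad(0<u<1),\qquad c_n=1/Q(1/n)\quad(n\ge2),$$
$$\tilde Y_n(t)=Y_n(t/c_n),\qquad\tilde\gamma_n(i)=c_n\tau_i^{(n)}\mathbf 1\{i\le n\}.$$

Let $E_1<E_2<\cdots$ be the arrival times of a rate one Poisson process, independent of $(\mathcal P,T_0)$, and put
$$\gamma(i)=E_i^{-1/\alpha}.\tag{3.1}$$
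These are the ranked points of a Poisson process of intensity $\alpha w^{-1-\alpha}dw$. Equivalently, they are the ranked jumps on $[0,1]$ of an $\alpha$-stable subordinator, which is the environment of [10]. They are almost surely summable, since $E_i/i\to1$.

THEOREM 3.1. *Suppose that the initial states $\mathcal Y_n=\tilde Y_n(0)$, chosen independently of the environment, converge in law to $\mathcal Y$ in $\bar{\mathbb N}^*$. Then*
$$(\tilde Y_n,\tilde\gamma_n)\Rightarrow(Y,\gamma)\qquad\text{in }D\times\ell^1,$$
*where, given $\gamma$, $Y$ is a $K(\gamma,0)$-process whose initial law is that of $\mathcal Y$.*

REMARK 3.2. Convergence in $\ell^1$ implies the vague convergence of measures on $\bar{\mathbb N}^*$ stated in [10].

The vector $(E_i/E_{n+1})_{i\le n}$ has the law of the order statistics of $n$ uniform variables. The function $Q$ is positive and nonincreasing, and it maps a uniform variable to a copy of $\tau_1$. Hence $\tilde\gamma_n$ has the same law as
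$$\gamma_n(i)=\frac{Q(E_i/E_{n+1})}{Q(1/n)}\quad(i\le n),\qquad\gamma_n(i)=0\quad(i>n).\tag{3.2}$$

LEMMA 3.3. *Fix $1<\beta<1/\alpha$. Almost surely, $\gamma_n(i)\to\gamma(i)$ for every $i$, and there is a finite random $C$ such that $\gamma_n(i)\le Ci^{-\beta}$ for all $n$ and $i$.*

PROOF OF THEOREM 3.1. Realize the initial states so that $\mathcal Y_n\to\mathcal Y$ almost surely, independently of $(E_i)$, $\mathcal P$ and $T_0$. Let $X_n=X^{\gamma_n,\mathcal Y_n}$ and $Y=X^{\gamma,\mathcal Y}$. Then $(X_n,\gamma_n)$ has the law of $(\tilde Y_n,\tilde\gamma_n)$, and we show that it converges almost surely.

Lemma 3.3 gives $\gamma_n\to\gamma$ in $\ell^1$ and $\gamma_n(\mathcal Y_n)\to\gamma(\mathcal Y)$. The sums $\sum_{\sigma_p\le r}x_p^{-\beta}T_p$ have finite mean, so almost surely they are finite for all $r$. By dominated convergence in (2.1), the endpoints $a_p,b_p$ for $X_n$ converge to those for $Y$, for every $p$.

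Fix $m$. The jump times $0<t_1<t_2<\cdots$ of $[Y]_m$ are the $a_p,b_p$ with $x_p\le m$, together with $\gamma(\mathcal Y)T_0$ if $\mathcal Y\le m$. They are distinct by (a), and they tend to infinity. For large $n$, let $t_k^n$ be the corresponding endpoints for $X_n$, and put $t_0=t_0^n=0$. Then $t_k^n\to t_k$, and $[X_n]_m$ takes on $[t^n_k,t^n_{k+1})$ the value that $[Y]_m$ takes on $[t_k,t_{k+1})$.

For any $K$ and large $n$, the piecewise linear time change sending $t_k$ to $t_k^n$, $k\le K$, therefore makes the two paths equal on $[0,t_K)$. It tends uniformly to the identity there. Thus $[X_n]_m\to[Y]_m$ in $D$. By (2.3), the Skorohod distance between $X_n$ and $Y$ has upper limit at most $2/m$, and $m$ is arbitrary. □

PROOF OF LEMMA 3.3. The inverse of a regularly varying function is regularly varying [4, Theorem 1.5.12]. Here this says that
$$Q(zu)/Q(u)\to z^{-1/\alpha}\qquad\text{as }u\to0,\tag{3.3}$$
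locally uniformly in $z>0$. Since $nE_i/E_{n+1}\to E_i$, the first claim follows.

By (3.3), $Q(2u)\le2^{-\beta}Q(u)$ for all small $u$. Iterating this and using monotonicity gives Potter's bound: for some constant $C_0$,
$$Q(v)\le C_0(u/v)^\beta Q(u),\qquad0<u\le v<1.$$
Since $E_i/i\to1$, there is a random $\kappa\in(0,1)$ with $E_i/E_{n+1}\ge\kappa i/n$ whenever $i\le n$. Therefore
$$\gamma_n(i)\le\frac{Q(\kappa i/n)}{Q(1/n)}\le C_0\,i^{-\beta}\,\frac{Q(\kappa/n)}{Q(1/n)}.$$
The last ratio is bounded in $n$, by (3.3). □

3.1. *Aging.* From now on $Y$ starts at $\infty$, which is the limit of a uniformly chosen initial site. For $t,\theta>0$, let
$$\Lambda_t(\theta)=\mathbb P\big(Y\text{ is constant on }[t,t+\theta t]\,\big|\,\gamma\big),$$
$$\Lambda(\theta)=\frac{\sin\pi\alpha}{\pi}\int_{\theta/(1+\theta)}^1z^{-\alpha}(1-z)^{\alpha-1}\,dz.$$

THEOREM 3.4. *For almost every $\gamma$, $\lim_{t\to0}\Lambda_t(\theta)=\Lambda(\theta)$ for all $\theta>0$.*

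We deduce this from an inequality that holds for each fixed environment and each fixed time.

PROPOSITION 3.5. *Let $\gamma$ be any positive summable sequence, and let $F(u)=\sum_xe^{-u/\gamma(x)}$. Suppose that*
$$0<c_-\le u^\alpha F(u)\le c_+<\infty\qquad\text{for }0<u\le(1+\theta)t.$$
*Then*
$$\frac{c_-}{c_+}\,\Lambda(\theta)\le\Lambda_t(\theta)\le\frac{c_+}{c_-}\,\Lambda(\theta).\tag{3.4}$$

PROOF. Put $s=\theta t$ and
$$k(v)=\frac{\sin\pi\alpha}{\pi}\,\frac{s^{1-\alpha}(t-v)^{\alpha-1}}{t+s-v},\qquad0<v<t.$$
The substitution $z=s/(t+s-v)$ shows that $\int_0^tk(v)\,dv=\Lambda(\theta)$. Moreover, for $0\le a<t$,
$$(t+s-a)^{-\alpha}=\int_a^t(v-a)^{-\alpha}k(v)\,dv.\tag{3.5}$$
To check this, set
$$w=\frac{(t-v)(t+s-a)}{(t-a)(t+s-v)},\qquad\text{so that}\qquad1-w=\frac{s(v-a)}{(t-a)(t+s-v)}.$$
As $v$ runs from $t$ to $a$, $w$ runs from $0$ to $1$, and
$$(t+s-a)^\alpha(v-a)^{-\alpha}k(v)\,|dv|=\frac{\sin\pi\alpha}{\pi}\,w^{\alpha-1}(1-w)^{-\alpha}\,|dw|.$$
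The right-hand side integrates to one by Euler's beta integral, which proves (3.5).

Applying the bounds on $F$ to the two sides of (3.5), we get
$$F(t+s-a)\le\frac{c_+}{c_-}\int_a^tF(v-a)\,k(v)\,dv.$$
Integrate this against $U(da)$ over $[0,t)$. By (2.4), Tonelli's theorem and (2.5),
$$\Lambda_t(\theta)\le\frac{c_+}{c_-}\int_0^tk(v)\int_{[0,v)}F(v-a)\,U(da)\,dv=\frac{c_+}{c_-}\int_0^tk(v)\,dv=\frac{c_+}{c_-}\,\Lambda(\theta).$$
The lower bound follows by reversing the inequalities and exchanging $c_+$ and $c_-$. □

PROOF OF THEOREM 3.4. Let $N(r)=\#\{i:E_i\le r\}$. Since $e^{-u/\gamma(i)}=\int_0^\infty e^{-z}\mathbf 1\{E_i\le(z/u)^\alpha\}\,dz$, we have
$$u^\alpha F(u)=\int_0^\infty e^{-z}\,u^\alpha N\big((z/u)^\alpha\big)\,dz.\tag{3.6}$$
Almost surely $N(r)/r\to1$ as $r\to\infty$, and $N$ vanishes near $0$, so $\sup_{r>0}N(r)/r<\infty$. On this event, dominated convergence gives
$$u^\alpha F(u)\to\int_0^\infty e^{-z}z^\alpha\,dz\in(0,\infty)\qquad\text{as }u\to0.$$
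Hence, for every $\theta$, the ratio $c_+/c_-$ in (3.4) can be taken to tend to $1$ as $t\to0$. □

REMARK 3.6. Identity (3.5) is classical. It is a one-sided form of the balayage formula of M. Riesz [15], and its kernel is the overshoot density of a stable subordinator of index $1-\alpha$. Our use of it requires $F$ to be close to an exact power. This holds whatever $L$ may be, because $L$ has been absorbed by $c_n$.

REMARK 3.7. The proof also gives a rate. Fix $0<\delta<1/2$. By the law of the iterated logarithm, almost surely $|N(r)-r|\le Cr^{1-\delta}$ for all $r>0$, with $C$ finite and random. Inserting this in (3.6) and using (3.4), we obtain
$$\Lambda_t(\theta)/\Lambda(\theta)=1+O\big(((1+\theta)t)^{\alpha\delta}\big)\qquad\text{as }(1+\theta)t\to0,$$
uniformly in $\theta$. See [16] for higher order expansions in the Dynkin–Lamperti theorem.

We end with the other correlation functions considered in [10]. Fix $\theta>0$. Let $\Phi$ be a measurable function of the piece $\zeta|_{[1,1+\theta]}$ of a path $\zeta$, with the following properties.

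(i) $\Phi=\Psi_1$, a constant, when this piece is constant and finite.

(ii) $\Phi=\Xi(x,s,\eta)$ when $\zeta$ equals $x\in\mathbb N^*$ on $[1,1+s)$, $0<s<\theta$, and then follows a segment $\eta$ that does not start at $x$. The function $\Xi$ is bounded, and $\Xi(x,s,\eta)=\Xi(y,s,\eta)$ whenever $\eta$ avoids both $x$ and $y$.

(iii) For each $x$, $\Xi(x,s,\eta)\to\Psi_2(s)$ uniformly in $s$ as $\eta$ tends uniformly to the constant path $\infty$. The function $\Psi_2$ is continuous on $(0,\theta)$.

These properties follow from assumptions (5.29)–(5.37) of [10]. An example is $\Phi(\zeta)=\mathbf 1\{\zeta(1)=\zeta(1+\theta)\}$, for which $\Psi_1=1$ and $\Psi_2=0$.

COROLLARY 3.8. *For every $\gamma$ satisfying the conclusion of Theorem 3.4,*
$$\lim_{t\to0}\mathbb E\big[\Phi(Y(t\,\cdot))\,\big|\,\gamma\big]=\Psi_1\Lambda(\theta)-\int_0^\theta\Psi_2(s)\Lambda'(s)\,ds.$$

This is Corollary 5.15 of [10], in the form (5.41) given there.

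PROOF. Fix $\gamma$. We first check that $\mathbb P(Y(t)=\infty)=0$ for every $t>0$. Let $p$ be the first point with label $x$, and condition on everything except $T_p$. If $a_p\le t$ and $Y(t)=\infty$, then the path built without $p$ equals $\infty$ at time $t-\gamma(x)T_p$. By (b), this has probability zero. Since almost surely $a_p\le t$ for some $x$, the claim follows.

Now let $p$ be the point with $t\in[a_p,b_p)$, and put $R_t=(b_p-t)/t$. Then $\mathbb P(R_t>s)=\Lambda_t(s)$, so $R_t$ converges in law to the distribution with density $-\Lambda'$. Also $R_t\ne\theta$ almost surely, since each exit time has a continuous law. On $\{R_t>\theta\}$ we have $\Phi=\Psi_1$. On $\{R_t<\theta\}$ we have $\Phi=\Xi(Y(t),R_t,\eta_t)$, where $\eta_t$ is the rescaled path from time $b_p$ to time $(1+\theta)t$.

By right continuity of $Y$ at $0$, $\eta_t$ tends uniformly to $\infty$, and in particular it eventually avoids $1$. It also avoids $Y(t)$ with probability tending to one. Indeed, by Mecke's formula and the independence of the points before and after a given $\sigma$, the path after $b_p$ is a copy of $Y$ independent of $x_p$. The expected number of its visits to any given site that begin by time $\theta t$ is $U([0,\theta t])$. By (2.6) with $s=0$, this is at most $1/F(\theta t)$, which tends to zero.

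By (ii) and (iii), it follows that
$$\Phi-\Psi_1\mathbf 1\{R_t>\theta\}-\Psi_2(R_t)\mathbf 1\{R_t<\theta\}\to0$$
in probability, and this difference is bounded. Taking expectations completes the proof. □
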